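# Harmonic measure and the Lipschitz retraction of Out(Fₙ) onto the mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamenstädt and Hensel proved that the mapping class group of a once-punctured surface of genus $g$ is a Lipschitz retract of $\mathrm{Out}(F_{2g})$. We give a short proof. Each edge of a Cayley tree divides the circle at infinity of the surface into two parts. The points of the hyperbolic plane from which the two parts look equally large form a wall. Distinct walls are automatically disjoint, and straightening them gives a filling arc system. The proof works for any positive number of punctures and for non-orientable surfaces.

## 1. Introduction

Let $S$ be a closed connected surface with a finite nonempty set of points removed, and assume $\chi(S)<0$. Then $F=\pi_1(S)$ is free of rank $n\ge 2$. Let $M\le \mathrm{Out}(F)$ be the subgroup induced by homeomorphisms of $S$, or any finite-index subgroup of it. Groups carry left-invariant word metrics.

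**Theorem.** *There is a Lipschitz map $r:\mathrm{Out}(F)\to M$ that restricts to the identity on $M$. In particular, $M$ is undistorted in $\mathrm{Out}(F)$.*

For the once-punctured orientable surface $S_{g,1}$ with $g\geq 1$, the Dehn–Nielsen–Baer theorem [FM, Theorem 8.8] identifies $\mathrm{Map}(S_{g,1})$ with such a group $M$, whether or not orientation-reversing classes are allowed. This case is the main theorem of Hamenstädt and Hensel [HH, Theorem 3].

**Previous work.** The proof in [HH] embeds the surface in $\#_{2g}(S^1\times S^2)$ and intersects it with sphere systems to obtain filling arc systems. The difficulty is to make these intersections well defined and compatible with one another. This takes three successive normal forms (ribbon, minimal and tight minimal position), inductions using moves on decorated ribbon graphs, and a uniqueness theorem. The authors expect their method to extend to several punctures, but do not verify this.

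They also retract the sphere graph onto the arc graph. Bowditch and Iezzi [BI] and Forlini [Fo] later gave canonical coarse versions of that retraction, and [BI] reproves that the arc graph embeds isometrically. These arguments bound distances in the arc graph. Such bounds do not control distances in $M$, since arcs generally have infinite stabilizers. The proof in [HH] is the only earlier proof of the statement about groups that I know.

**What is new.** We keep the plan of [HH], which is to pass through filling arc systems, but we produce the arcs by a formula. They come from the level sets where harmonic measure equals $1/2$. Disjointness follows from monotonicity of measure, and filling follows from a parity count. No 3-manifold, normal form, surgery or uniqueness argument is needed. Besides elementary facts about surfaces and trees, the only input is Nielsen's generating set for $\mathrm{Aut}(F)$.

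The use of level sets of harmonic functions as walls is borrowed from Gromov's proof of Stallings' theorem, as worked out by Kapovich [K]. There the walls are made disjoint by minimizing energy. Here nothing has to be minimized.

Section 2 recalls standard material, and Sections 3 and 4 prove the theorem. Section 5, which is not needed for the proof, treats the arc graph and equivariance.

## 2. Background

Fix a complete hyperbolic metric of finite area on $S$, so that $S=\mathbb H/F$. A *cusp* is a point of the circle $\partial\mathbb H$ fixed by a parabolic element of $F$.

### Arc systems

An *arc system* is an $F$-invariant set of pairwise disjoint geodesics in $\mathbb H$ whose endpoints are cusps. Equivalently, it is a set of disjoint simple geodesic arcs in $S$ running between punctures. It extends to an ideal triangulation, so it has at most $3n-3$ arcs in $S$.

An arc system *fills* if it cuts $S$ into discs. Equivalently, no nontrivial element of $F$ preserves a complementary region in $\mathbb H$. We use the following standard fact.

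> **(A)** The group $M$ acts on the set of filling arc systems with finitely many orbits and finite stabilizers.

Indeed, there are only finitely many ways to glue polygons with at most $6n-6$ sides in total. A homeomorphism preserving each arc of a filling system, with its orientation and its sides, is isotopic to the identity by the Alexander trick (compare [FM, §2.3]).

### Half-spaces

Let $\partial F$ be the Cantor set of ends of $F$. The group $\mathrm{Aut}(F)$ acts on it, and conjugation by $g$ acts as left translation by $g$.

A *cut* is a nonempty proper clopen subset $U\subset\partial F$. Two cuts $U,V$ are *nested* if one of $U,U^c$ is contained in one of $V,V^c$. A family of cuts is nested if every two of its members are.

For a basis $X$ of $F$, each edge of the Cayley tree divides $\partial F$ into two cuts, called *half-spaces*. The family $\mathcal H(X)$ of all these half-spaces is $F$-invariant, is nested, and separates the points of $\partial F$. For $\varphi\in\mathrm{Aut}(F)$ we have $\varphi\mathcal H(X)=\mathcal H(\varphi X)$. This family depends only on the outer class of $\varphi$.

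### From ends to the circle

Fix an arc system $A_0$ that cuts $S$ into a single ideal polygon. It tiles $\mathbb H$ by the translates of a polygon $D$. The side pairings of $D$ give a basis $X=\{x_1,\dots,x_n\}$ whose Cayley tree is dual to the tiling. Write $\mathcal H=\mathcal H(X)$.

A ray in this tree towards $\xi\in\partial F$ enters a decreasing sequence of half-planes. The tiling is locally finite, so these shrink to a point $q(\xi)\in\partial\mathbb H$. Equivalently,
$$q(\xi)=\lim g_kz\qquad\text{for any } z\in\mathbb H \text{ and any sequence } g_k\to\xi \text{ in } F .$$
The map $q$ is $F$-equivariant. It sends each half-space in $\mathcal H$ onto the closed interval cut off by the corresponding geodesic of $A_0$.

Partition $\partial F$ according to the first $N$ letters of an end. The images of the parts under $q$ are the closed intervals between consecutive vertices of the ideal polygon $\bigcup_{|g|<N}gD$. Any cut is a union of such parts for all large $N$. This gives:

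> **(B)** For a cut $U$, the set $qU$ is a finite union of disjoint nondegenerate closed intervals with cusp endpoints, and $q(U^c)$ is the closure of its complement. If $U\subsetneq V$ are cuts, then $qV\setminus qU$ contains an interval.

We call the endpoints of the components of $qU$ the *feet* of $U$. They are the points of $qU\cap q(U^c)$.

Finally, each $h\in M$ is induced by a bi-Lipschitz homeomorphism of $S$. A lift $f$ extends to $\partial\mathbb H$, and $h$ acts on arc systems by applying $f$ to endpoints. The automorphism $\varphi(g)=fgf^{-1}$ represents $h$, and the limit formula gives $q\circ\varphi=f\circ q$. Hence:

> **(C)** For $h\in M$, the sets $qU$ with $U\in h\mathcal H$ are exactly the closed intervals cut off by the geodesics of $hA_0$.

## 3. Walls

For a cut $U$ and a point $z\in\mathbb H$, let $\omega_U(z)$ be the harmonic measure of $qU$ seen from $z$. This is the proportion of geodesic rays from $z$ that end in $qU$. Define the *wall*
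$$W_U=\{z\in\mathbb H:\ \omega_U(z)=\tfrac12\}.$$
Clearly $W_{gU}=gW_U$ for $g\in F$. By (B), we have $\omega_{U^c}=1-\omega_U$, and $\omega_U<\omega_V$ everywhere when $U\subsetneq V$. Therefore $W_{U^c}=W_U$, and
$$W_U\cap W_V=\varnothing\quad\text{whenever $U,V$ are nested and } V\notin\{U,U^c\}. \tag{1}$$

Let $G_U\subset\mathbb H\cup\partial\mathbb H$ be the union of $W_U$ and the feet of $U$.

**Lemma 1.** *The set $G_U$ is a finite graph in which the feet have valence one and all other vertices have even valence. In particular, each component contains an even number of feet.*

*Proof.* Use the upper half-plane model with $\infty\notin qU$, and let $[a_1,b_1],\dots,[a_k,b_k]$ be the components of $qU$. The harmonic measure of $[a,b]$ seen from $z$ is $\frac1\pi\arg\frac{z-b}{z-a}$. So the rational function
$$R(z)=\prod_{j=1}^k\frac{z-b_j}{z-a_j}$$
satisfies $\arg R(z)=\pi\,\omega_U(z)\in(0,\pi)$ on $\mathbb H$. Since $R$ has real coefficients, it preserves the lower half-plane and the circle $\mathbb R\cup\{\infty\}$. Its zeros and poles are the feet. Thus $G_U=R^{-1}(J)$, where $J$ is the closed arc $\{it:0\le t\le\infty\}$ in the Riemann sphere.

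The map $R$ is a finite branched covering, so $R^{-1}(J)$ is a finite graph. A point of local degree $d$ has valence $2d$ if it maps to the interior of $J$, and valence $d$ if it maps to an endpoint. The zeros and poles of $R$ are simple, so the valences are as claimed. The last assertion holds because a finite graph has an even number of vertices of odd valence. ∎

Now straighten the wall. For each component of $G_U$, list its feet in cyclic order and join each to the next by a geodesic. This gives a single geodesic or the sides of an ideal polygon. Let $L(U)$ be the set of all geodesics obtained in this way.

We have $L(gU)=gL(U)$ for $g\in F$. By Lemma 1, every foot is an endpoint of a geodesic in $L(U)$. If $qU$ is a single interval, then $L(U)$ consists of the geodesic joining its two endpoints.

**Lemma 2.** *Let $\mathcal U$ be an $F$-invariant nested family of cuts. Then*
$$A(\mathcal U)=\bigcup_{U\in\mathcal U}L(U)$$
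*is an arc system. If $\mathcal U$ separates the points of $\partial F$, then $A(\mathcal U)$ fills.*

*Proof.* The set $A(\mathcal U)$ is $F$-invariant, and its geodesics end at cusps. Suppose that $\ell\in L(U)$ crosses $\ell'\in L(V)$. Join the endpoints of $\ell$ by an embedded path in $G_U$, and those of $\ell'$ by an embedded path in $G_V$. The interiors of these paths lie in $\mathbb H$, because feet have valence one. Their endpoints alternate on the circle, so the paths meet in $\mathbb H$.

By (1), $G_U=G_V$, and the two paths lie in the same component. Then $\ell$ and $\ell'$ are sides of the same ideal polygon, and so cannot cross. This contradiction shows that $A(\mathcal U)$ is an arc system.

Now suppose that $\mathcal U$ separates points, and let $1\ne g\in F$. Choose $U\in\mathcal U$ separating the two ends $g^{\pm\infty}$, and put $p_\pm=q(g^{\pm\infty})$. One of $p_\pm$ lies in $qU$ and the other lies in $q(U^c)$. We will find $\ell\in L(U)$ such that every $\langle g\rangle$-orbit in $\mathbb H$ has points on both sides of $\ell$. Then $g$ preserves no complementary region of $A(\mathcal U)$, as required.

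If $g$ is parabolic, then $p_+=p_-$ is a foot of $U$. Take $\ell\in L(U)$ ending there. In suitable coordinates $g$ is a horizontal translation and $\ell$ is a vertical line, so $\ell$ has the required property.

Otherwise $p_\pm$ are the endpoints of the axis of $g$. They are not cusps, since $F$ is discrete, and so they are not feet. As exactly one of them lies in $qU$, each of the two arcs of $\partial\mathbb H\setminus\{p_+,p_-\}$ contains an odd number of feet. Some component of $G_U$ therefore has an odd number of feet in the first arc. By Lemma 1 it also has a foot in the second. Two consecutive feet of this component then lie in different arcs, and the geodesic $\ell\in L(U)$ joining them separates $p_+$ from $p_-$. Since $g^{\pm k}z\to p_\pm$ for every $z\in\mathbb H$, this $\ell$ has the required property. ∎

## 4. Proof of the theorem

By Nielsen's theorem [LS, §I.4], $\mathrm{Aut}(F)$ is generated by the permutations and inversions of the elements of $X$, together with the automorphism $\rho$ that sends $x_1$ to $x_1x_2$ and fixes the other $x_i$.

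**Step 1. For each of these generators $s$, the family $\mathcal H\cup s\mathcal H$ is nested.**

Permutations and inversions preserve $\mathcal H$. For $\rho$, take the graph $\Gamma$ with two vertices $v,w$, three edges $e_0,e_1,e_2$ from $v$ to $w$, and loops $x_3,\dots,x_n$ at $v$. Identify $\pi_1(\Gamma,v)$ with $F$ by setting $x_1=e_1\bar e_0$ and $x_2=e_0\bar e_2$.

Collapsing $e_0$ gives the rose with petals $X$. Collapsing $e_2$ gives the rose with petals $\rho X$, since $e_1\bar e_2=x_1x_2$. So every member of $\mathcal H\cup\rho\mathcal H$ is cut off by an edge of the single tree $\widetilde\Gamma$. Any two such cuts are nested.

**Step 2. The arc system of an outer automorphism.**

For $\varphi\in\mathrm{Out}(F)$ put
$$A_\varphi=A(\varphi\mathcal H).$$
By Lemma 2 this is a filling arc system. For each generator $s$, the family $\varphi(\mathcal H\cup s\mathcal H)$ is nested by Step 1. So Lemma 2 shows that $A_\varphi\cup A_{\varphi s}$ is also a filling arc system. By (C), we have $A_h=hA_0$ for all $h\in M$.

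**Step 3. The retraction.**

By (A), there is a finite set $\mathcal B$ of filling arc systems that contains $A_0$ and meets every $M$-orbit. The set
$$K=\{k\in M:\ kB\subset B'\text{ for some }B,B'\in\mathcal B\}$$
is finite, because each $B'$ has finitely many subsystems and each $B$ has finite stabilizer.

For each $\varphi\in\mathrm{Out}(F)$, choose $r(\varphi)\in M$ with $r(\varphi)^{-1}A_\varphi\in\mathcal B$. For $h\in M$ choose $r(h)=h$, as Step 2 allows.

Given $\varphi$ and a generator $s$, pick $m\in M$ with $m^{-1}(A_\varphi\cup A_{\varphi s})\in\mathcal B$. Then $m^{-1}r(\varphi)$ and $m^{-1}r(\varphi s)$ both lie in $K$. Hence
$$r(\varphi)^{-1}r(\varphi s)\in K^{-1}K .$$
This finite set does not depend on $\varphi$ or $s$. So $r$ sends adjacent vertices of the Cayley graph of $\mathrm{Out}(F)$ to points at uniformly bounded distance in $M$, and $r$ is Lipschitz. ∎

## 5. Two complements

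In this section $S$ is orientable.

### The arc graph

Lemma 2 also recovers the 1-Lipschitz retraction of the sphere graph onto the arc graph [HH, Proposition 4.18].

Let $S_0$ be a compact core of $S$, and let $Y$ be the double of the handlebody $S_0\times[0,1]$. An essential arc $a$ determines a sphere $\sigma(a)\subset Y$, the double of $a\times[0,1]$.

The space of ends of $\widetilde Y$ is $\partial F$. Each lift of an essential sphere $\sigma\subset Y$ divides it into two cuts. These cuts form an $F$-invariant nested family $\mathcal U_\sigma$, which depends only on the isotopy class of $\sigma$. For each isotopy class, choose an arc $\alpha(\sigma)$ of $A(\mathcal U_\sigma)$.

If $\sigma$ and $\tau$ are disjoint, then $\mathcal U_\sigma\cup\mathcal U_\tau$ is nested, so $\alpha(\sigma)$ and $\alpha(\tau)$ are equal or disjoint. If $\sigma=\sigma(a)$, then the sets $qU$ with $U\in\mathcal U_\sigma$ are the intervals cut off by the lifts of $a$, so $\alpha(\sigma(a))=a$. Thus $\alpha$ is a 1-Lipschitz left inverse of $a\mapsto\sigma(a)$.

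### Equivariance

Our map $r$ depends on a hyperbolic metric, just as the map of [HH] depends on a reference arc system. Equivariance is not part of the statement of [HH, Theorem 3], but it is mentioned in the introduction there. It can be deduced from the theorem and two general results.

**Corollary.** *Let $M$ be the orientation-preserving mapping class group of $S$. There is a Lipschitz retraction $r':\mathrm{Out}(F)\to M$ with $r'(h\varphi)=h\,r'(\varphi)$ for all $h\in M$ and $\varphi\in\mathrm{Out}(F)$.*

*Proof.* For a metric $\delta$ on $M$, let $\Delta$ be the set of functions $f:M\to\mathbb R$ with $f(x)+f(y)\ge\delta(x,y)$ for all $x,y$. The *injective hull* $E$ is the set of pointwise minimal elements of $\Delta$, with the supremum metric. It contains $(M,\delta)$ isometrically via $x\mapsto\delta(x,\cdot)$. We use the following two results.

* There is a left-invariant metric $\delta$ on $M$, quasi-isometric to the word metric, such that $E$ lies within bounded distance of $M$ (Haettel, Hoda and Petyt [HHP]).
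* There is a map $p:\Delta\to E$ that is 1-Lipschitz for the supremum distance and commutes with the isometries of $(M,\delta)$ (Dress; see Lang [L, §3]).

Let $d$ be the word metric on $\mathrm{Out}(F)$. By the theorem, $\delta\le\lambda d$ on $M$ for some $\lambda$. The triangle inequality then gives $\lambda\, d(\varphi,\cdot)|_M\in\Delta$ for every $\varphi$. Hence
$$P(\varphi)=p\bigl(\lambda\, d(\varphi,\cdot)|_M\bigr)$$
defines an $M$-equivariant $\lambda$-Lipschitz map $\mathrm{Out}(F)\to E$.

Choose representatives $t$ for the cosets $Mt$, including $t=1$. Choose $r'(t)\in M$ at uniformly bounded distance from $P(t)$, with $r'(1)=1$, and set $r'(ht)=h\,r'(t)$. Then $r'$ is equivariant and restricts to the identity on $M$. It stays within bounded distance of $P$, so it is Lipschitz for the word metrics. ∎
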